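\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amsfonts,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\Hyp}{\Omega M_g(g-1,g-1)^{\rm hyp}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\begin{document}
\title{A short proof of M\"oller's finiteness theorem for Teichm\"uller curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of M\"oller's theorem that, for every $g \geq 2$, the
hyperelliptic component of $\Omega M_g(g-1,g-1)$ contains only finitely many
algebraically primitive Teichm\"uller curves. Starting from real
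multiplication and the torsion condition, it uses Northcott's theorem, the
trace of a root of unity and the area of one triangle.
\end{abstract}
\maketitle

\section*{Introduction}

A holomorphic one-form $\omega$ on a compact Riemann surface $X$ of genus $g$
defines a flat structure, and $\GL_2^+(\RR)$ acts on such pairs by deforming
this structure. If the stabilizer of $(X,\omega)$ is a lattice in
$\SL_2(\RR)$, the orbit projects to an algebraic curve in $M_g$, called a
Teichm\"uller curve. The traces of the lattice generate a number field of
degree at most $g$. The curve is {\em algebraically primitive} if this bound
is attained.

In genus two there are infinitely many such curves for which $\omega$ has a
double zero. For two simple zeros McMullen showed that the regular decagon
gives the only one (\cite{McM06}). M\"oller then proved finiteness in the
analogous component for all genera (\cite{Mo08}):

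\smallskip\noindent
{\bf Theorem \ref{main}:} Let $g \geq 2$. The set of algebraically primitive
Teichm\"uller curves generated by forms in $\Hyp$ is finite.
\smallskip

His proof plays two cusps against each other. At an irreducible cusp he bounds
the torsion order of the difference of the zeros, by extending a theorem of
Mann (\cite{Mn65}) on sums of roots of unity to number fields. At a reducible
cusp he converts this into a bound for the moduli of the cylinders, by
computing in the component group of a N\'eron model. An induction along a
prototype surface then controls intersection numbers and twists.

More is known today for $g \geq 3$, at the price of further machinery. Eskin,
Filip and Wright (\cite{EFW18}) obtain finiteness in all strata from the
structure theory of orbit closures. Winsor (\cite{Wi22}) for $g=3$ and Lee
(\cite{Le26}) for all $g \geq 3$ show that the curves in the theorem come from
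the regular $(4g+2)$-gon with $2g+1$ prime. Lee's bound for the torsion order
rests on the Harder--Narasimhan filtration of the Hodge bundle (\cite{YZ13})
and needs three nodes, so it does not apply to $g=2$.

The aim of this note is a short proof of Theorem \ref{main} that treats all
$g \geq 2$ alike. It involves no reducible cusp, no N\'eron model, no theorem
of Mann type, no filtration of the Hodge bundle and no prototype. About
Teichm\"uller curves we assume only three general facts, on which \cite{Mo08},
\cite{Wi22} and \cite{Le26} also rely: Veech's periodicity theorem, real
multiplication and the torsion condition. They are stated in Section
\ref{notation}. We do not aim at explicit bounds. The steps are as follows.

\begin{itemize}
\item[i)] A saddle connection between the two zeros gives a degeneration to a
differential on $\PP^1$ whose poles are roots of unity. Its residues give the
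widths of the cylinders, and these determine the heights up to scale
(Section \ref{degen} and equation (\ref{form})).
\item[ii)] The normalized widths have bounded degree and bounded Weil height.
So they lie in a finite set.
\item[iii)] Once the widths are {\em fixed}, taking traces shows that the
poles lie in a finite set, too. This and ii) make up Prop.~\ref{roots}, proved
in Section \ref{rootsproof}.
\item[iv)] Some triangle on the surface has two sides as in i). Their
directions cut the surface into rectangles of finitely many shapes. The number
of rectangles is bounded because the triangle has no more area than the
surface (Section \ref{finiteness}).
\end{itemize}

M\"oller's result on the trace field comes out along the way:

\smallskip\noindent
{\bf Corollary \ref{abelian}:} The trace field of each of these curves is
contained in a cyclotomic field.
\smallskip

Step i) is not new, and we reprove it to keep the note self-contained. The
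normal form is that of \cite{McM06} and \cite{Mo08}, and the statement on the
heights is due to Bainbridge and M\"oller (\cite{BM12} Lemma 10.4). The idea of
bounding widths by Weil heights is taken from their treatment of
$\Omega M_3(3,1)$ (\cite{BM12} Section 13). Passing from finitely many cusps to
finitely many curves also has precedents: see loc.\ cit., \cite{LM17}, and
\cite{BHM16} Section 8, where the theorem of Smillie and Weiss on small
triangles (\cite{SW10}) is applied. Step iv) is a direct version of these
arguments. The trace estimate in iii) is an elementary case of the
equidistribution of Galois orbits (compare \cite{Bi97}), and the proof in
\cite{Mo08} Section 4 likewise ends by grouping the poles and solving a
Vandermonde system. Our contribution is to do ii) first, so that this estimate
can replace the analysis of irreducible relations, and to choose a
normalization in iv) that reduces the geometry to counting rectangles.

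\section{Notation and background} \label{notation}

\noindent{\bf Flat surfaces}\newline
Throughout, $g \geq 2$. The component $\Hyp$ consists of the pairs $(X,\omega)$
where $X$ is hyperelliptic and $\omega$ has two zeros $Z_1,Z_2$ of order $g-1$
that are swapped by the hyperelliptic involution $\sigma$ (\cite{KZ03}). We have
$\sigma^*\omega = -\omega$.

A {\em saddle connection} is a straight segment that has zeros of $\omega$ at
its ends and nowhere else. Every flat surface of genus $g \geq 2$ has a
triangulation whose vertices are the zeros and whose edges are saddle
connections (see e.g.\ \cite{MS91} Section 4). A direction is {\em periodic} if
the complement of the saddle connections in this direction is a finite union
of open cylinders swept out by closed geodesics. The {\em width} $b$ of a
cylinder is the length of these geodesics, its {\em height} $h$ is the distance
across it, and its {\em modulus} is $h/b$. The {\em core curve} is the closed
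geodesic at half height.

\smallskip\noindent{\bf Teichm\"uller curves}\newline
We call $(X,\omega)$ a {\em Veech surface} if it generates a Teichm\"uller
curve. This curve and its trace field $K \subset \RR$ depend only on the
$\GL_2^+(\RR)$-orbit. For an algebraically primitive Veech surface, i.e.\ if
$[K:\QQ]=g$, the following hold.

\begin{itemize}
\item[(V)] The direction of any saddle connection is periodic, and the moduli
of its cylinders have rational ratios (\cite{Ve89}).
\item[(RM)] The Jacobian of $X$ has real multiplication by $K$ with eigenform
$\omega$ (\cite{Mo06a} Thm.~2.7). In particular $H = H_1(X,\QQ)$ is a
two-dimensional $K$-vector space, and for $\lambda \in K$ and
$\gamma,\delta \in H$ the intersection form and the periods satisfy
$$ \langle \lambda\gamma,\delta\rangle = \langle\gamma,\lambda\delta\rangle,
\qquad \int_{\lambda\gamma}\omega = \lambda\int_\gamma\omega. $$
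\item[(T)] The difference of any two zeros of $\omega$ has finite order in the
Jacobian of $X$ (\cite{Mo06b} Thm.~3.3).
\end{itemize}

\smallskip\noindent{\bf Weil heights}\newline
Northcott's theorem says that there are only finitely many algebraic numbers
of bounded degree and bounded absolute Weil height (\cite{BG06} Thm.~1.6.8).
Let $\alpha,\beta \neq 0$ be algebraic integers all of whose conjugates have
absolute value at most $B$. Then the logarithmic height of $\alpha/\beta$, which
is that of $(\alpha:\beta) \in \PP^1$, is at most $\log B$, since the finite
places contribute non-positive terms. This does not depend on the degrees of
$\alpha$ and $\beta$.

\section{Irreducible degenerations} \label{degen}

In this section $(X,\omega)$ is an algebraically primitive Veech surface with
exactly two zeros $Z_1$ and $Z_2$, and we suppose that {\em a horizontal saddle
connection joins $Z_1$ and $Z_2$}. By (V) the horizontal direction is periodic.
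Let $\gamma_1,\ldots,\gamma_m$ be the core curves of its cylinders, oriented
from left to right, and let $b_j$ and $h_j$ be the widths and heights. We scale
$\omega$ so that $b_1=1$.

The complement of the core curves retracts onto the graph of horizontal saddle
connections. This graph has two vertices and an edge between them. Hence the
complement is connected, and so the $\gamma_j$ are linearly independent over
$\QQ$ in $H$.

\begin{Lemma} \label{dual}
We have $m=g$, and $b_1,\ldots,b_g$ is a basis of $K$ over $\QQ$. The tuple
$(h_1,\ldots,h_g)$ is a real multiple of the dual basis
$(b_1^\vee,\ldots,b_g^\vee)$ with respect to the trace form.
\end{Lemma}

\noindent{\bf Proof:} Consider the map $y: H \to \RR$ given by
$$ y(\delta) = {\rm Im}\int_\delta\omega
= \sum_{j=1}^m h_j \langle\gamma_j,\delta\rangle. $$
It is $K$-linear by (RM), it is non-zero, and it vanishes on the $\gamma_j$.
So its kernel and its image both have dimension one over $K$, hence dimension
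$g$ over $\QQ$. The kernel contains the $m$ independent classes $\gamma_j$ and
the image lies in the $\QQ$-span of the $m$ numbers $h_j$. Therefore $m=g$, and
the $\gamma_j$ are a $\QQ$-basis of $\ker y = K\gamma_1$. Comparing periods we
find $b_j \in K$ and $\gamma_j = b_j\gamma_1$. This proves the first claim.

Since the intersection form is non-degenerate, there is $\delta \in H$ with
$\langle\lambda\gamma_1,\delta\rangle = \Tr_{K/\QQ}(\lambda)$ for all
$\lambda \in K$. By (RM) the number
$\langle\gamma_k,b_j^\vee\delta\rangle = \Tr_{K/\QQ}(b_kb_j^\vee)$ is $1$ for
$k=j$ and $0$ otherwise. Thus
$h_j = y(b_j^\vee\delta) = b_j^\vee\,y(\delta)$. \hfill $\Box$

\medskip
Cut $X$ along the $g$ core curves, prolong each of the $2g$ half-cylinders to
infinite height, and add one point at each end. The result is a connected
compact Riemann surface of genus zero with a meromorphic form $\omega_\infty$.
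This form has the same zeros and the same horizontal saddle connections as
$\omega$. We identify the surface with $\PP^1$ in such a way that $Z_1=0$ and
$Z_2=\infty$. Put
$$ J = \{\pm1,\ldots,\pm g\} \qquad\text{and}\qquad b_{-j} = -b_j. $$
The poles of $\omega_\infty$ are the $2g$ added points $x_j \in \CC^*$,
$j \in J$. They are simple, and we label them so that $x_j$ and $x_{-j}$ come
from the same cylinder and the residue at $x_j$ is $b_j/2\pi i$.

\begin{Lemma} \label{torsion}
There is an integer $N \geq 1$ such that $x_j^N = x_{-j}^N$ for all $j$.
\end{Lemma}

\noindent{\bf Proof:} Let $X_\infty$ be the nodal curve obtained from $\PP^1$ by
identifying each $x_j$ with $x_{-j}$. We recall why it is the fibre over a cusp
of the Teichm\"uller curve. By (V) we can write $h_j/b_j = n_j t$ with $t>0$ and
positive integers $n_j$. For $\tau \in \HH$ apply to $(X,\omega)$ the
$\RR$-linear map that fixes $1$ and sends $i$ to $\tau$. The $j$-th cylinder
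becomes the annulus
$$ \{(u,v) \in \CC^2 : |u|<1,\ |v|<1,\ uv = q^{n_j}\},
\qquad q = e^{2\pi i t\tau}, $$
where $u$ and $v$ are exponentials of flat coordinates based at its two
boundaries. The gluing along the saddle connections does not change. So these
surfaces form a proper flat family over the disc $|q|<1$ with central fibre
$X_\infty$, and $Z_1$, $Z_2$ are sections that avoid the nodes.

Condition (T) holds on every fibre with $q \neq 0$. Hence for some $N \geq 1$
the line bundle $\mathcal{O}(NZ_2-NZ_1)$ has a non-zero section on uncountably
many fibres. The set of $q$ for which it has one is an analytic subset of the
disc, by the semicontinuity theorem (\cite{GR84} Section 10.5). So this set is
the whole disc. A non-zero section on $X_\infty$ is a rational function on
$\PP^1$ with divisor at least $N\cdot[0] - N\cdot[\infty]$ that takes the same
value at $x_j$ and $x_{-j}$. Such a function is a constant multiple of $z^N$.
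\hfill $\Box$

\section{Finiteness in $\Hyp$} \label{finiteness}

\begin{Thm}[M\"oller] \label{main}
Let $g \geq 2$. The set of algebraically primitive Teichm\"uller curves
generated by forms in $\Hyp$ is finite.
\end{Thm}

\noindent{\bf One direction}\newline
We keep the setting of Section \ref{degen} and assume in addition that
$(X,\omega)$ lies in $\Hyp$. The involution $\sigma$ permutes the horizontal
cylinders and preserves their widths, which are distinct by Lemma \ref{dual}.
So it maps each cylinder to itself, and since $\sigma^*\omega=-\omega$ it swaps
the two halves. It therefore induces a holomorphic involution of $\PP^1$ that
swaps $0$ with $\infty$ and $x_j$ with $x_{-j}$. After rescaling the coordinate
this involution is $z \mapsto 1/z$. Then $x_{-j}=x_j^{-1}$, and Lemma
\ref{torsion} gives $x_j^{2N}=1$.

We express $2\pi i\,\omega_\infty/dz$ once by its residues and once by its
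divisor:
\begin{equation} \label{form}
\sum_{j \in J} \frac{b_j}{z-x_j}
= \frac{c\,z^{g-1}}{\prod_{j \in J}(z-x_j)}
\qquad \text{for some } c \in \CC^*.
\end{equation}
Taking residues in (\ref{form}) and using $b_1=1$ we obtain
\begin{equation} \label{residue}
b_j = \frac{d_1}{d_j}, \qquad\text{where}\quad
d_j = x_j^{1-g}\prod_{k \in J,\; k \neq j}(x_j-x_k).
\end{equation}

\begin{Prop} \label{roots}
For given $g \geq 2$, only finitely many tuples $(b_j,x_j)_{j \in J}$ satisfy
{\rm (\ref{form})} together with the following conditions:
\begin{itemize}
\item[a)] The $x_j$ are pairwise distinct roots of unity, and
$x_{-j}=x_j^{-1}$.
\item[b)] The $b_j$ are pairwise distinct non-zero algebraic numbers of degree
at most $g$, and $b_1=1$.
\end{itemize}
\end{Prop}

We postpone the proof, which is pure algebra, to Section \ref{rootsproof}.

\begin{Cor} \label{ratios}
There is a finite set $F \subset \RR_{>0}$, depending only on $g$, with the
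following property. Let $(X,\omega) \in \Hyp$ be an algebraically primitive
Veech surface of area $A$. If a saddle connection of length $\ell$ joins the two
zeros and $h$ is the height of a cylinder parallel to it, then
$\ell h/A \in F$.
\end{Cor}

\noindent{\bf Proof:} Rotating and scaling $\omega$ does not change $\ell h/A$,
so we may assume that we are in the situation above. We have just checked a)
and (\ref{form}), and b) follows from Lemma \ref{dual}. By Prop.~\ref{roots}
the tuple $(b_j,x_j)$ belongs to a finite list. It determines $\omega_\infty$,
and $\ell$ is the length of one of the finitely many horizontal saddle
connections of $\omega_\infty$. By Lemma \ref{dual} it also determines $K$, the
dual basis, and the numbers
$$ \frac{h_j}{A} = \frac{h_j}{\sum_{k=1}^g b_kh_k}
= \frac{b_j^\vee}{\sum_{k=1}^g b_kb_k^\vee}, \qquad j=1,\ldots,g. $$
Hence $\ell h_j/A$ takes only finitely many values. \hfill $\Box$

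\medskip\noindent{\bf Two directions}\newline
We now apply the corollary to two sides of a triangle.

\smallskip\noindent{\bf Proof of Thm.~\ref{main}:}
Let $(X,\omega) \in \Hyp$ be an algebraically primitive Veech surface of area
$A$, and triangulate it by saddle connections. As $X$ is connected, some edge
joins $Z_1$ and $Z_2$. Take a triangle adjacent to this edge. Its third vertex is
$Z_1$ or $Z_2$, so a second side also joins $Z_1$ and $Z_2$.

Using $\GL_2^+(\RR)$ we make one of these two sides horizontal, of length
$\ell$, and the other vertical, of length $\ell'$. The matrix
$\diag(\ell'/A,\ell/A)$ changes each of the three numbers $\ell$, $\ell'$, $A$
into $\ell\ell'/A$. So we may assume that
$$ \ell = \ell' = A. $$
This has two consequences. First, by Cor.~\ref{ratios} the heights of all
horizontal and all vertical cylinders belong to $F$. Second, the triangle has
area $A^2/2$, which cannot exceed $A$. Thus $A \leq 2$.

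Now cut $X$ along all horizontal and vertical saddle connections. Every
horizontal cylinder has a zero on its boundary, so at least one vertical saddle
connection crosses it. The pieces are therefore rectangles. The vertical sides
of a rectangle cross a horizontal cylinder once, and by symmetry its horizontal
sides cross a vertical cylinder once. So all side lengths lie in $F$, and there
are at most $2/(\min F)^2$ rectangles. They are glued by translations, full side
to full side: a zero or a crossing of two saddle connections cannot be interior
to a side, since a perpendicular saddle connection would enter the rectangle
there.

There are finitely many such collections of rectangles and finitely many ways
to pair their sides. Hence the orbit of $(X,\omega)$ meets a finite set of flat
surfaces that depends only on $g$. \hfill $\Box$

\begin{Cor}[M\"oller] \label{abelian}
The trace field of each curve in Thm.~\ref{main} is contained in a cyclotomic
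field.
\end{Cor}

\noindent{\bf Proof:} The $b_j$ span $K$ by Lemma \ref{dual}, and they lie in
$\QQ(x_1,\ldots,x_g)$ by (\ref{residue}). \hfill $\Box$

\section{Proof of Prop.~\ref{roots}} \label{rootsproof}

Let $\QQ^{\rm ab} \subset \CC$ be the union of all cyclotomic fields. For
$\alpha \in \QQ^{\rm ab}$ put $T(\alpha) = \Tr_{L/\QQ}(\alpha)/[L:\QQ]$, where
$L$ is any number field containing $\alpha$. This is the mean of the conjugates
of $\alpha$. The map $T$ is $\QQ$-linear and $T(1)=1$.

\begin{Lemma} \label{trace}
If $\alpha \in \QQ^{\rm ab}$ is fixed and $\zeta_n$ are roots of unity whose
orders tend to infinity, then $T(\alpha\zeta_n) \to 0$.
\end{Lemma}

\noindent{\bf Proof:} By linearity we may assume that $\alpha$ is a root of
unity. Then the order $m_n$ of $\alpha\zeta_n$ tends to infinity. The primitive
$m$-th roots of unity have sum $0$ or $\pm1$, so
$|T(\alpha\zeta_n)| \leq 1/\phi(m_n) \to 0$, where $\phi$ is Euler's function.
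\hfill $\Box$

\medskip\noindent{\bf Proof of Prop.~\ref{roots}:}
{\em The widths.} The numbers $d_j$ in (\ref{residue}) are algebraic integers in
$\QQ^{\rm ab}$, and all their conjugates have absolute value at most $2^{2g-1}$.
So $b_j = d_1/d_j$ lies in $\QQ^{\rm ab}$ and has logarithmic height at most
$(2g-1)\log 2$. Its degree is at most $g$. By Northcott's theorem only finitely
many tuples $(b_j)$ occur. We fix one of them.

\smallskip
{\em The poles.} The right hand side of (\ref{form}) is $O(z^{g-1})$ at $0$ and
$O(z^{-g-1})$ at $\infty$. Expanding the left hand side into geometric series at
these two points gives
\begin{equation} \label{moments}
\sum_{j \in J} b_jx_j^e = 0 \qquad \text{for all integers $e$ with } |e|<g.
\end{equation}
Assume that there are infinitely many distinct tuples $(x_{j,n})_{j \in J}$,
$n \in \NN$, for our fixed $(b_j)$. Any sequence of roots of unity has a
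subsequence that is constant or whose orders tend to infinity. After passing to
subsequences, we may thus assume that the order of $x_{k,n}$ tends to infinity
for some $k \in J$, and that there is a subset $I \subset J$ such that
\begin{itemize}
\item for $j \in I$ the ratio $u_j = x_{j,n}/x_{k,n}$ is independent of $n$,
\item for $j \notin I$ the order of $x_{j,n}/x_{k,n}$ tends to infinity.
\end{itemize}
The set $I$ contains $k$. It contains no pair $\{j,-j\}$, for otherwise
$x_{k,n}^{-2} = u_ju_{-j}$ would be constant. Hence $1 \leq |I| \leq g$.

Put $S_e = \sum_{j \in I} b_ju_j^e \in \QQ^{\rm ab}$. We claim that $S_e=0$ for
$0<|e|<g$. If not, we divide (\ref{moments}) by $S_e\,x_{k,n}^e$ and apply $T$ to
get
$$ 1 + \sum_{j \in J \smallsetminus I}
T\left(\frac{b_j}{S_e}\Bigl(\frac{x_{j,n}}{x_{k,n}}\Bigr)^{e}\right) = 0
\qquad\text{for all } n. $$
This is impossible, because each term of the sum tends to zero by Lemma
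\ref{trace}.

Let $V$ be the matrix $(u_j^e)$ with rows $e=0,\ldots,g-1$ and columns
$j \in I$, let $V^*$ be its conjugate transpose, and let
$D = \diag(b_j)_{j \in I}$. Since $|u_j|=1$, the $(e,e')$-entry of $VDV^*$ is
$S_{e-e'}$. So the claim says that
$$ VDV^* = S_0\cdot{\rm Id}_g. $$
The $u_j$ are distinct and $|I| \leq g$, so the Vandermonde matrix $V$ is
injective and $V^*$ is surjective. As $D$ is invertible, the left hand side has
rank $|I| \geq 1$. This forces $S_0 \neq 0$ and $|I|=g$. Now $V$ is invertible,
and the equation becomes $V^*V = S_0D^{-1}$. Every diagonal entry of $V^*V$
equals $g$. Hence $b_j = S_0/g$ for all $j \in I$. Since $|I| = g \geq 2$, this
contradicts b). \hfill $\Box$

\end{document}
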